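\documentclass[11pt]{article}

\usepackage[a4paper,left=2cm,right=2cm,top=1.5cm,bottom=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[explicit]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\titleformat{\section}{\centering\Large\bfseries}{\thesection\ --}{0.7em}{#1}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection\ --}{0.4em}{#1}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\drm}{\mathrm d}
\newcommand{\CD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CX}{\mathcal X}
\newcommand{\EA}{\mathbf{A}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\PI}{\mathsf{\Pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

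\newtheorem{maintheorem}{\sffamily Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{\sffamily Proposition}[section]
\newtheorem{corollary}[proposition]{\sffamily Corollary}
\newtheorem{definition}[proposition]{\sffamily Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{\sffamily Remark}

\title{\bfseries The 2D magnetic Laplacian with white noise field\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morin and Mouzard used paracontrolled calculus to construct the magnetic Laplacian on the two-dimensional torus when the magnetic field is a white noise. We derive self-adjointness, the regularity of the domain, norm resolvent convergence and the eigenvalue bounds from one inequality, whose proof is an integration by parts followed by H\"older's inequality. No theorem on products of distributions is needed. The argument allows rougher potentials and gives the Weyl law with a remainder.
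\end{abstract}

{\footnotesize\textbf{MSC 2020 --} 35J10; 60H25; 47A07; 35P20}

\tableofcontents

\section*{Introduction}

A charged particle on the torus $\IT^2=(\IR/2\pi\IZ)^2$ in a magnetic field $B=\curl A$ is governed by the operator
$$
(i\nabla+A)^2=-\Delta+2iA\cdot\nabla+|A|^2,
$$
written here in the gauge $\dive A=0$. A natural model of a disordered field is the spatial white noise $\xi$. Its potential $A=\nabla^\bot\Delta^{-1}\xi$ lies in the Besov-H\"older space $\CC^{-\kappa}$ for every $\kappa>0$, but it is not a function. This creates two difficulties. The square $|A|^2$ is infinite and must be renormalised. Once this is done, the coefficients are distributions, so the operator does not map smooth functions into $L^2$.

\medskip

The same difficulties occur for the Anderson Hamiltonian $-\Delta+\xi$. It was constructed by Allez and Chouk \cite{AC} with the paracontrolled calculus of \cite{GIP}, and by Labb\'e \cite{Labbe} with the regularity structures of \cite{Hairer}. Morin and Mouzard \cite{MM} treated the magnetic operator along the lines of \cite{Mouzard}. They parametrise a random domain by inverting a paracontrolled expansion, obtain symmetry by approximation, and prove a lower bound with corrector and commutator estimates. More recently, Barashkov, Chandra, Chevyrev, Koller and Mohamed \cite[Section 3]{BCCKM} constructed the operator through resolvent estimates, which rely on multiplication theorems in Sobolev spaces. They also control the effect of shifting $A$ by an $\CH^1$ field, which their application to the Yang-Mills-Higgs measure requires and which we do not consider. Zachhuber \cite[Section 2.4]{Zachhuber} observed with paraproducts that a rough divergence-free drift is better behaved on $\CH^1$ than power counting suggests, and used this within a paracontrolled ansatz. Quadratic forms were used for the Anderson Hamiltonian, after an exponential transform, by Matsuda and van Zuijlen \cite{MvZ} and by Mouzard and Ouhabaz \cite{MO}.

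\medskip

We show that the magnetic operator needs neither a transform nor a product theorem. If $A=\nabla^\bot\psi$ and the renormalised square is $V=\dive F$, then for smooth $u$ and $v$
$$
\langle 2iA\cdot\nabla u+Vu,v\rangle=-2i\int_{\IT^2}\psi\,\nabla u\cdot\nabla^\bot\bar v-\int_{\IT^2}F\cdot\nabla(u\bar v).
$$
No second derivative appears, because $\curl\nabla u=0$. For white noise, $\psi$ and $F$ are bounded functions, so the right-hand side consists of ordinary integrals for all $u,v\in\CH^1$. They are even small functions if the low frequencies of $A$ and $V$ are removed first.

This integration by parts is classical. Osada \cite{Osada} used bounded stream matrices for divergence-free drifts. Maz'ya and Verbitsky \cite{MV} characterised form boundedness on $\IR^n$ by representations of this kind, including for magnetic Schr\"odinger operators. The step from a form bound to an operator is the KLMN theorem \cite[Theorem X.17]{RS}, whose short proof we include. Our contribution is to apply these ideas to the problem of \cite{MM} with a free length scale $r$. The resulting inequality, Proposition \ref{Key}, gives each deterministic statement through a suitable choice of $r$.

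\bigskip

{\noindent\large\textbf{Main results}}

\medskip

Let $\alpha\in(\frac12,1)$. An \emph{enhanced potential} is a pair of real distributions
$$
\EA=(A,V)\in\CC^{\alpha-1}(\IT^2,\IR^2)\times\CC^{2\alpha-2}(\IT^2,\IR)\quad\text{with}\quad\dive A=0.
$$
The component $V$ stands for $|A|^2$ and is denoted $A^2$ in \cite{MM}, where $\alpha>\frac23$. These pairs form a Banach space $\CX^\alpha$ with norm $\|\EA\|:=\|A\|_{\CC^{\alpha-1}}+\|V\|_{\CC^{2\alpha-2}}$. For smooth $u$, the distribution
$$
Qu:=2iA\cdot\nabla u+Vu
$$
is well defined. We write $0=\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $-\Delta$. For $\delta\in(0,1)$ we set
$$
m_\delta(\EA):=\delta+\delta^{1-\frac2\alpha}\big(K\|\EA\|\big)^{\frac2\alpha},
$$
where $K$ depends only on $\alpha$ and is fixed in Section \ref{SecForm}.

\begin{maintheorem}\label{ThmA}
Let $\EA\in\CX^\alpha$. The map $Q$ extends to a bounded operator from $\CH^1$ to $\CH^{-1}$. The operator $H_\EA=-\Delta+Q$ with domain $\CD_\EA=\{u\in\CH^1\,;\,-\Delta u+Qu\in L^2\}$ has the following properties.
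\begin{itemize}
\item[(i)] It is self-adjoint in $L^2$ and bounded below, with compact resolvent and form domain $\CH^1$.
\item[(ii)] Its domain is a dense subspace of $\CH^\beta$ for all $\beta\in[0,2\alpha)$, and is contained in $\CC^{1-\kappa}$ for all $\kappa>0$.
\item[(iii)] There is $C=C(\alpha)$ such that, for $\EA'\in\CX^\alpha$ and $k\ge1+\max\big(m_{1/2}(\EA),m_{1/2}(\EA')\big)$,
$$
\big\|(H_\EA+k)^{-1}-(H_{\EA'}+k)^{-1}\big\|_{L^2\to\CH^1}\le C\|\EA-\EA'\|.
$$
In particular, $H_\EA$ is the norm resolvent limit of the classical operators $(H_{\EA_\eps},\CH^2)$ whenever smooth potentials $\EA_\eps$ converge to $\EA$ in $\CX^\alpha$.
\item[(iv)] Its eigenvalues, in nondecreasing order and with multiplicity, satisfy
$$
(1-\delta)\lambda_n-m_\delta(\EA)\le\lambda_n(\EA)\le(1+\delta)\lambda_n+m_\delta(\EA)
$$
for all $n\ge1$ and $\delta\in(0,1)$. Moreover $N_\EA(\lambda):=\#\{n\,;\,\lambda_n(\EA)\le\lambda\}=\pi\lambda+O(\lambda^{1-\frac\alpha2})$ as $\lambda\to\infty$.
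\item[(v)] If $\alpha>\frac23$, it is the operator of \cite{MM}, with the same paracontrolled domain.
\end{itemize}
\end{maintheorem}

We now take $A=\nabla^\bot\Delta^{-1}\xi$. Here $\Delta^{-1}$ may be the inverse of $\Delta$ on the nonconstant Fourier modes, or the parametrix $-\int_0^1e^{t\Delta}\drm t$ chosen in \cite{MM}. Given a real Schwartz function $\rho$ of integral one, let
$$
A_\eps:=\eps^{-2}\rho(\cdot/\eps)*A,\qquad c_\eps:=\IE|A_\eps(0)|^2,\qquad\EA_\eps:=\big(A_\eps,|A_\eps|^2-c_\eps\big).
$$

\begin{maintheorem}\label{ThmB}
There is a random distribution $V$, which does not depend on $\rho$, such that $\EA=(A,V)$ belongs to $\CX^\alpha$ almost surely and $\IE\|\EA-\EA_\eps\|^p\to0$ as $\eps\to0$, for all $\alpha\in(\frac12,1)$ and $p\ge1$. The operators $(i\nabla+A_\eps)^2-c_\eps$ converge to $H_\EA$ in the norm resolvent sense, in probability. Almost surely,
$$
N_\EA(\lambda)=\pi\lambda+O(\lambda^{\frac12+\kappa})\quad\text{for all }\kappa>0.
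$$
\end{maintheorem}

These theorems contain the main results of \cite{MM}, with one correction. The lower eigenvalue bound is printed there with a coefficient of $\lambda_n$ that is allowed to equal or exceed $1$. That statement is false, as Remark \ref{Slope} shows, and (iv) gives the correct form.

\bigskip

{\noindent\large\textbf{Organisation of the paper}}

\medskip

Section \ref{SecDef} proves the basic inequality and deduces a form bound and the regularity of the domain. Section \ref{SecSpec} completes the proof of (i)--(iv). Points (i), (iii) and (iv) do not use Section \ref{SecReg}. Section \ref{SecRen} proves Theorem \ref{ThmB} by a standard Gaussian computation. Paraproducts appear only in Appendix \ref{AppPC}, where they are needed to state (v). No result of \cite{MM} is used.

We write $\nabla^\bot=(-\partial_2,\partial_1)$, $\curl A=\partial_1A_2-\partial_2A_1$, $\langle f,g\rangle=\int f\bar g$ and $\|\cdot\|_p$ for the $L^p$ norm. The Sobolev spaces are $W^{1,p}$ and $\CH^s$, with $\|u\|_{\CH^1}^2=\|u\|_2^2+\|\nabla u\|_2^2$. For $\gamma>0$, the space $\CC^{-\gamma}=B^{-\gamma}_{\infty,\infty}$ carries its heat semigroup norm
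$$
\|f\|_{\CC^{-\gamma}}=\sup_{0<t\le1}t^{\frac\gamma2}\|e^{t\Delta}f\|_\infty.
$$
We use the usual heat kernel bounds: for $0<t\le1$, $s\ge0$ and $1\le p\le q\le\infty$,
\begin{equation}\label{Heat}
\|(1-\Delta)^{\frac s2}e^{t\Delta}f\|_q\lesssim t^{-\frac s2-\frac1p+\frac1q}\|f\|_p,\qquad\|\nabla e^{t\Delta}f\|_q\lesssim t^{-\frac12-\frac1p+\frac1q}\|f\|_p.
\end{equation}
Implicit constants depend only on the exponents, except in Section \ref{SecRen} where they may depend on $\rho$.

\section{Construction of the operator}\label{SecDef}

In this section and the next, $\EA\in\CX^\alpha$ is a fixed deterministic potential. We first estimate $Q$ and define the domain. We then compare the forms of $H_\EA$ and $-\Delta$, and study the regularity of functions in the domain.

\subsection{The basic inequality and the domain}

The map $Q$ is symmetric on smooth functions. Indeed $A$ and $V$ are real and $\dive A=0$, so
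$$
\langle Qu,v\rangle-\langle u,Qv\rangle=2i\big\langle A,\nabla(\bar uv)\big\rangle=0.
$$
To estimate $Q$, we split its coefficients with the identity
\begin{equation}\label{Split}
f=e^{t\Delta}f-\Delta\int_0^te^{s\Delta}f\,\drm s.
\end{equation}

\begin{proposition}\label{Key}
Let $p\in[2,\infty)$ with conjugate exponent $p'$. For all $r\in(0,1]$ and all smooth $u,v$,
\begin{equation}\label{KeyEq}
|\langle Qu,v\rangle|\lesssim\|\EA\|\,\big(r^{\alpha-1}\|\nabla u\|_p+r^{2\alpha-2}\|u\|_p\big)\big(\|v\|_{p'}+r\|\nabla v\|_{p'}\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\dive A=0$, we have $\Delta A=\nabla^\bot\curl A$. Thus \eqref{Split} with $t=r^2$ gives $A=a+\nabla^\bot\psi$ and $V=b+\dive F$, where
$$
a=e^{r^2\Delta}A,\qquad\psi=-\int_0^{r^2}\curl e^{s\Delta}A\,\drm s,\qquad b=e^{r^2\Delta}V,\qquad F=-\int_0^{r^2}\nabla e^{s\Delta}V\,\drm s.
$$
By \eqref{Heat}, $\|\nabla e^{s\Delta}f\|_\infty\lesssim s^{-\frac12}\|e^{\frac s2\Delta}f\|_\infty\lesssim s^{-\frac{1+\gamma}2}\|f\|_{\CC^{-\gamma}}$. This is integrable at $s=0$ for $\gamma=1-\alpha$ and for $\gamma=2-2\alpha$, as both are less than $1$. Hence
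$$
\|a\|_\infty\lesssim r^{\alpha-1}\|\EA\|,\qquad\|\psi\|_\infty\lesssim r^{\alpha}\|\EA\|,\qquad\|b\|_\infty\lesssim r^{2\alpha-2}\|\EA\|,\qquad\|F\|_\infty\lesssim r^{2\alpha-1}\|\EA\|.
$$
We move the derivatives off $\psi$ and $F$. Since $\curl(\bar v\nabla u)=\nabla^\bot\bar v\cdot\nabla u$, this gives
$$
\langle Qu,v\rangle=\int_{\IT^2}\Big(2i\,\bar v\,a\cdot\nabla u-2i\,\psi\,\nabla^\bot\bar v\cdot\nabla u+b\,u\bar v-F\cdot(\bar v\nabla u+u\nabla\bar v)\Big).
$$
Apply H\"older's inequality to each of the five terms, and use $r^{2\alpha-1}\le r^{\alpha-1}$ for the term $\bar vF\cdot\nabla u$.
\end{proof}

Take $p=2$ and $r=1$. Then $Q$ extends uniquely to a symmetric bounded operator from $\CH^1$ to $\CH^{-1}$. It is linear in $\EA$ and
\begin{equation}\label{Qnorm}
\|Q\|_{\CH^1\to\CH^{-1}}\lesssim\|\EA\|.
\end{equation}
By density, \eqref{KeyEq} holds for $u\in W^{1,p}$ and smooth $v$, and for all $u,v\in\CH^1$ when $p=2$.

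\begin{definition}
Let $L:=-\Delta+Q:\CH^1\to\CH^{-1}$. The operator $H_\EA$ is the restriction of $L$ to
$$
\CD_\EA:=\{u\in\CH^1\,;\,Lu\in L^2\}.
$$
\end{definition}

If $\EA$ is smooth, $Q$ maps $\CH^1$ into $L^2$. In that case $\CD_\EA=\CH^2$ and $H_\EA$ is the classical operator.

\subsection{Comparison of the quadratic forms}\label{SecForm}

The first use of the scale $r$ is to make $Q$ small relative to $-\Delta$.

\begin{corollary}\label{Form}
For all $\delta\in(0,1)$ and $u\in\CH^1$,
$$
|\langle Qu,u\rangle|\le\delta\|\nabla u\|_2^2+m_\delta(\EA)\|u\|_2^2.
$$
\end{corollary}

\begin{proof}
Take $p=2$ and $v=u$ in \eqref{KeyEq}. Since $r^{2\alpha-2}\le r^{\alpha-2}$, there is $K=K(\alpha)$ such that
$$
|\langle Qu,u\rangle|\le K\|\EA\|\,r^\alpha\big(\|\nabla u\|_2^2+r^{-2}\|u\|_2^2\big).
$$
Choose the largest $r\in(0,1]$ with $K\|\EA\|r^\alpha\le\delta$. Then $\delta r^{-2}\le m_\delta(\EA)$.
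\end{proof}

\subsection{Regularity of the domain}\label{SecReg}

The second use of $r$ is to match it with the scale of the test function.

\begin{proposition}\label{Reg}
The operator $Q$ is bounded from $\CH^1$ to $\CH^{\beta-2}$ for all $\beta\in[1,2\alpha)$. Moreover $\CD_\EA\subset\CC^{1-\kappa}$ for all $\kappa>0$.
\end{proposition}

\begin{proof}
Let $u\in W^{1,p}$ with $2\le p<\infty$, and let $t\in(0,1]$. Apply \eqref{KeyEq} with $r=\sqrt t$ and $v=e^{t\Delta}g$, where $g$ is smooth. The last factor is $\lesssim\|g\|_{p'}$ by \eqref{Heat}, so by duality
$$
\|e^{t\Delta}Qu\|_p\lesssim t^{\alpha-1}\|\EA\|\|u\|_{W^{1,p}}.
$$
Let $J:=\int_0^1e^{t\Delta}\drm t$. Writing $e^{t\Delta}=e^{\frac t2\Delta}e^{\frac t2\Delta}$ and using \eqref{Heat} again, we get for $p\le q<\infty$
$$
\|JQu\|_{\CH^\beta}\lesssim\|\EA\|\|u\|_{\CH^1}\int_0^1t^{\alpha-1-\frac\beta2}\,\drm t,\qquad
\|JQu\|_{W^{1,q}}\lesssim\|\EA\|\|u\|_{W^{1,p}}\int_0^1t^{\alpha-\frac32-\frac1p+\frac1q}\,\drm t.
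$$
The first integral is finite for $\beta<2\alpha$. The symbol of $J$ is comparable to $(1+|n|^2)^{-1}$, so this proves the first claim.

The second integral is finite when $\frac1p-\frac1q<\alpha-\frac12$. For $u\in\CD_\EA$, identity \eqref{Split} with $t=1$ reads
$$
u=e^\Delta u+JH_\EA u-JQu.
$$
The first two terms are in $\CH^2$, hence in $W^{1,q}$ for every finite $q$. So $u\in W^{1,p}$ implies $u\in W^{1,q}$ whenever $\frac1p-\frac1q<\alpha-\frac12$. Starting from $p=2$, we reach any finite $q$ in finitely many steps. Morrey's embedding $W^{1,q}\subset\CC^{1-\frac2q}$ concludes the proof.
\end{proof}

\section{Self-adjointness and eigenvalues}\label{SecSpec}

We now invert $L+k$ by the Riesz representation theorem. The inverse gives self-adjointness and the convergence of resolvents, and the min-max principle gives the eigenvalue bounds.

\subsection{$H_\EA$ is self-adjoint}

Fix $k\ge1+m_{1/2}(\EA)$.

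\begin{proposition}\label{SA}
The map $L+k:\CH^1\to\CH^{-1}$ has an inverse $G$ of norm at most $2$. Point (i) of Theorem \ref{ThmA} holds, and
\begin{equation}\label{MinMax}
\lambda_n(\EA)=\min_{\substack{E\subset\CH^1\\ \dim E=n}}\ \max_{\substack{u\in E\\ \|u\|_2=1}}\langle Lu,u\rangle.
\end{equation}
\end{proposition}

\begin{proof}
The form $\mathfrak q(u,v):=\langle(L+k)u,v\rangle$ is Hermitian and bounded on $\CH^1$. Corollary \ref{Form} with $\delta=\frac12$ gives $\mathfrak q(u,u)\ge\frac12\|u\|_{\CH^1}^2$. So $\mathfrak q$ is an equivalent scalar product on $\CH^1$, and the Riesz theorem provides $G$ with the stated bound.

For $f,g\in L^2$ we have $\langle f,Gg\rangle=\mathfrak q(Gf,Gg)$. The restriction of $G$ to $L^2$ is therefore symmetric and positive definite. It is compact by Rellich's theorem, and its range is $\CD_\EA$ by definition. By the spectral theorem, $L^2$ has an orthonormal basis $(e_n)$ of eigenvectors of $G$, with positive eigenvalues tending to $0$. Hence $H_\EA=(G|_{L^2})^{-1}-k$ is densely defined, self-adjoint and bounded below, with compact resolvent.

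Finally, $\mathfrak q(e_n,v)=(\lambda_n(\EA)+k)\langle e_n,v\rangle$ for all $v\in\CH^1$. So $(e_n)$ is also a complete orthogonal system of $(\CH^1,\mathfrak q)$. This identifies the form domain with $\CH^1$ and gives \eqref{MinMax}.
\end{proof}

Together with Proposition \ref{Reg}, the next statement proves (ii).

\begin{corollary}\label{Dense}
For $\beta\in[1,2\alpha)$, the map $L+k:\CH^\beta\to\CH^{\beta-2}$ is an isomorphism. The domain $\CD_\EA$ is a dense subspace of $\CH^\beta$ for all $\beta\in[0,2\alpha)$.
\end{corollary}

\begin{proof}
The map is bounded by Proposition \ref{Reg} and injective by Proposition \ref{SA}. If $f\in\CH^{\beta-2}$, then $u=Gf\in\CH^1$ satisfies $-\Delta u=f-ku-Qu\in\CH^{\beta-2}$, so $u\in\CH^\beta$. The map is thus an isomorphism. Since $L^2$ is dense in $\CH^{\beta-2}$, its preimage $\CD_\EA$ is dense in $\CH^\beta$. The case $\beta<1$ follows from the case $\beta=1$.
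\end{proof}

\subsection{Convergence of the resolvents}

The forms associated with different potentials all have domain $\CH^1$, so they can be subtracted.

\begin{proposition}\label{Res}
Point (iii) of Theorem \ref{ThmA} holds. Moreover, if $z$ is outside the spectrum of $H_\EA$, the map $\EA'\mapsto(H_{\EA'}-z)^{-1}\in\mathcal L(L^2)$ is defined and Lipschitz near $\EA$.
\end{proposition}

\begin{proof}
Let $Q'$ and $G'$ be associated with $\EA'$. Then $G-G'=G(Q'-Q)G'$, so \eqref{Qnorm} gives
$$
\|G-G'\|_{\CH^{-1}\to\CH^1}\le4\|Q-Q'\|_{\CH^1\to\CH^{-1}}\lesssim\|\EA-\EA'\|.
$$
For the second claim, take $k$ large enough for a whole neighbourhood of $\EA$. In $\mathcal L(L^2)$ we have $(H_{\EA'}-z)^{-1}=G'\big(1-(k+z)G'\big)^{-1}$ whenever the last inverse exists. It exists at $G'=G$, and inversion is locally Lipschitz on the open set of invertible operators.
\end{proof}

\subsection{Eigenvalue bounds and the Weyl law}

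It remains to insert the form bound into the min-max formula.

\begin{proposition}
Point (iv) of Theorem \ref{ThmA} holds.
\end{proposition}

\begin{proof}
Write $m_\delta=m_\delta(\EA)$. For $\|u\|_2=1$, Corollary \ref{Form} gives
$$
(1-\delta)\|\nabla u\|_2^2-m_\delta\le\langle Lu,u\rangle\le(1+\delta)\|\nabla u\|_2^2+m_\delta.
$$
The eigenvalue bounds follow from \eqref{MinMax}, applied to $\EA$ and to the zero potential. They imply
$$
N_0\Big(\frac{\lambda-m_\delta}{1+\delta}\Big)\le N_\EA(\lambda)\le N_0\Big(\frac{\lambda+m_\delta}{1-\delta}\Big),
$$
where $N_0(\mu)=\#\{n\in\IZ^2\,;\,|n|^2\le\mu\}=\pi\mu+O(\sqrt\mu)$. For large $\lambda$ choose $\delta=\lambda^{-\frac\alpha2}$. Then $\delta\lambda$, $m_\delta$ and $\sqrt\lambda$ are all $O(\lambda^{1-\frac\alpha2})$, which gives the Weyl law with its remainder.
\end{proof}

\begin{remark}\label{Slope}
In Section 2.4 of the arXiv text of \cite{MM}, the coefficient of $\lambda_n$ in the lower bound is $(1-\delta)/(1-\theta)$, where $\theta\in(0,1)$ measures the size of a truncated paraproduct. For $\delta<\theta$ this exceeds $1$ and contradicts the Weyl law. The argument given there yields $(1-\delta)(1-\theta)^2$, in agreement with (iv).

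The case $\delta=\theta$ is also stated there, as $\lambda_n(\EA)\ge\lambda_n-m$ with $m$ controlled by $\|\EA\|$. This fails as well. For the constant potential $\EA=(a,|a|^2)$ with $a\in[1,2]^2$, the eigenvalues are $|n-a|^2$ with $n\in\IZ^2$. The average of $N_\EA(\lambda)$ over $a$ is thus exactly $\pi\lambda$. A bound with $m$ uniform in $a$ would give $N_0(\lambda+m)\ge\pi\lambda$ for all $\lambda\ge0$. But Hardy \cite{Hardy} proved that $N_0(\mu)-\pi\mu$ is unbounded from below.
\end{remark}

\section{Renormalisation of the white noise potential}\label{SecRen}

We now construct $V$ as the Wick square of $A$. The method is the usual one, a second moment computation followed by hypercontractivity; see \cite{DPD}, and \cite{MO} for this particular square. We use Nelson's inequality \cite[Theorem 5.10]{Janson}: a random variable $X$ in the first or second Wiener chaos satisfies $\IE|X|^p\le(p-1)^p(\IE|X|^2)^{p/2}$ for all $p\ge2$.

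Write $\xi=\frac1{2\pi}\sum_{n\in\IZ^2}\xi_ne^{in\cdot x}$, where the $\xi_n$ are centred and jointly Gaussian, with $\xi_{-n}=\overline{\xi_n}$ and $\IE[\xi_n\xi_l]=\mathbf 1_{n+l=0}$. Set $\langle n\rangle=(1+|n|^2)^{1/2}$. For either choice of $\Delta^{-1}$,
$$
A_\eps(x)=\sum_{n}\widehat\rho(\eps n)\,\sigma(n)\,\xi_ne^{in\cdot x}\quad\text{with}\quad|\sigma(n)|\lesssim\langle n\rangle^{-1}.
$$
The factors $\widehat\rho(\eps n)$ are uniformly bounded and tend to $1$ as $\eps\to0$. The constant $c_\eps=\sum_n|\widehat\rho(\eps n)\sigma(n)|^2$ diverges logarithmically, and $V_\eps:=|A_\eps|^2-c_\eps$ is given by
$$
V_\eps(x)=\sum_{n,l}\widehat\rho(\eps n)\widehat\rho(\eps l)\,\sigma(n)\cdot\sigma(l)\,\big(\xi_n\xi_l-\mathbf 1_{n+l=0}\big)e^{i(n+l)\cdot x}.
$$

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\kappa=\frac{1-\alpha}2$ and $\Lambda=(1-\Delta)^{-\kappa/2}$. Wick's formula gives $\IE\big|\sum c_{n,l}(\xi_n\xi_l-\mathbf 1_{n+l=0})\big|^2=2\sum|c_{n,l}|^2$ for symmetric coefficients $c_{n,l}$. Therefore, uniformly in $x$,
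\begin{align*}
\IE\big|\Lambda(A_\eps-A_\eta)(x)\big|^2&\lesssim\sum_n\frac{|\widehat\rho(\eps n)-\widehat\rho(\eta n)|^2}{\langle n\rangle^{2+2\kappa}},\\
\IE\big|\Lambda(V_\eps-V_\eta)(x)\big|^2&\lesssim\sum_{n,l}\frac{|\widehat\rho(\eps n)\widehat\rho(\eps l)-\widehat\rho(\eta n)\widehat\rho(\eta l)|^2}{\langle n+l\rangle^{2\kappa}\langle n\rangle^2\langle l\rangle^2}.
\end{align*}
Both series converge when the numerators are replaced by $1$. For the second one this is Young's convolution inequality, since $\langle\cdot\rangle^{-2\kappa}\in\ell^{2/\kappa}$ and $\langle\cdot\rangle^{-2}\in\ell^{4/(4-\kappa)}$. By dominated convergence, both tend to $0$ as $\eps,\eta\to0$.

Let $p\ge2/\kappa$. By \eqref{Heat}, $\|e^{t\Delta}f\|_\infty\lesssim t^{-\frac\kappa2-\frac1p}\|\Lambda f\|_p$, so $\|f\|_{\CC^{\alpha-1}}\lesssim\|\Lambda f\|_p$. Let $f$ be $V_\eps-V_\eta$ or a component of $A_\eps-A_\eta$. Nelson's inequality gives
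$$
\IE\|f\|_{\CC^{\alpha-1}}^p\lesssim\int_{\IT^2}\IE|\Lambda f(x)|^p\,\drm x\lesssim\sup_x\big(\IE|\Lambda f(x)|^2\big)^{\frac p2}\underset{\eps,\eta\to0}{\longrightarrow}0.
$$
Since $\CC^{\alpha-1}\subset\CC^{2\alpha-2}$, the family $(\EA_\eps)$ is Cauchy in $L^p(\Omega,\CX^\alpha)$ for all large $p$, hence for all $p\ge1$. Its limit has the form $(A,V)$. The same estimate with two different mollifiers shows that $V$ does not depend on $\rho$.

Finally, $H_{\EA_\eps}=(i\nabla+A_\eps)^2-c_\eps$ because $\dive A_\eps=0$. The map $\EA'\mapsto(H_{\EA'}-i)^{-1}$ is norm continuous by Proposition \ref{Res}, so the resolvents converge in probability. The operator $H_\EA$ does not depend on $\alpha$, and the Weyl law follows from (iv) by letting $\alpha$ tend to $1$ along a sequence.
\end{proof}

\appendix

\section{The paracontrolled domain}\label{AppPC}

We prove point (v), so let $\alpha>\frac23$. The definition in \cite{MM} uses a decomposition $fg=\Pa_fg+\Pa_gf+\PI(f,g)$ into two paraproducts and a resonant term. We only need their basic continuity. For $\gamma\in(0,1)$ and $s,\tau\in[-2,2]$,
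\begin{align}
\|\Pa_gf\|_{\CH^\tau}&\lesssim\|f\|_{\CC^{-\gamma}}\|g\|_{\CH^s}&&\text{if }\tau<\min(s,0)-\gamma,\label{P1}\\
\|\Pa_fg+\PI(g,f)\|_2&\lesssim\|f\|_{\CC^{-\gamma}}\|g\|_{\CH^s}&&\text{if }s>\gamma.\label{P2}
\end{align}
See \cite[Section 2.8]{BCD} for Bony's paraproduct and \cite{Mouzard} for its heat semigroup version. Set
$$
Tu:=\Pa_uV+\Pa_{\nabla u}2iA,\qquad Ru:=\Pa_Vu+\PI(u,V)+\Pa_{2iA}\nabla u+\PI(\nabla u,2iA),
$$
so that $Q=T+R$ on smooth functions. The domain in \cite{MM} is the set of $u\in L^2$ such that
$$
u^\sharp:=u-\widetilde\Pa_u\Delta^{-1}V-\widetilde\Pa_{\nabla u}\Delta^{-1}(2iA)\in\CH^2,
$$
where $\Delta\circ\widetilde\Pa=\Pa\circ\Delta$, and the operator is $-\Delta u^\sharp+Ru$. Up to the smoothing terms caused by the parametrix, which do not affect the domain and are left implicit there, $-\Delta u^\sharp=-\Delta u+Tu$. The operator of \cite{MM} is thus $-\Delta+T+R$ on
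$$
\CD^\sharp:=\{u\in L^2\,;\,-\Delta u+Tu\in L^2\}.
$$

\begin{proposition}
We have $\CD^\sharp=\CD_\EA$, and $H_\EA=-\Delta+T+R$ on this space. For every $\delta>0$ there is a constant $C$, depending on $\delta$ and $\EA$, such that $\|Ru\|_2\le\delta\|H_\EA u\|_2+C\|u\|_2$ on $\CD_\EA$. In particular, the graph norm is equivalent to $\|u\|_2+\|u^\sharp\|_{\CH^2}$.
\end{proposition}

\begin{proof}
Since $\alpha>\frac23$, we can choose $\beta\in(2-\alpha,2\alpha)$. By \eqref{P1} and \eqref{P2}, the maps $T:\CH^\beta\to\CH^{\beta-2}$ and $R:\CH^\beta\to L^2$ are bounded. By density, $Q=T+R$ on $\CH^\beta$. Hence $\CD^\sharp\cap\CH^\beta=\CD_\EA\cap\CH^\beta$, and the two operators agree on this space.

Corollary \ref{Dense} gives $\CD_\EA\subset\CH^\beta$. Conversely, let $u\in\CD^\sharp\cap\CH^s$ with $s\in[0,\alpha)$. By \eqref{P1}, $Tu$ and therefore $\Delta u$ belong to $\CH^\tau$ for all $\tau<s+\alpha-2$. So $u\in\CH^{s'}$ for all $s'<s+\alpha$. Applying this with $s=0$, then with $s$ close to $\alpha$, gives $\CD^\sharp\subset\CH^\beta$.

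For the bound on $R$, take $\beta'\in(\beta,2\alpha)$. By Corollary \ref{Dense}, the graph norm controls $\|u\|_{\CH^{\beta'}}$. It suffices to interpolate $\|u\|_{\CH^\beta}$ between $\|u\|_{\CH^{\beta'}}$ and $\|u\|_2$.
\end{proof}

\begin{remark}
A smooth approximation $\EA'$ of $\EA$ gives a symmetric operator only if $\dive A'=0$, which is why this condition is part of $\CX^\alpha$. For $\alpha>\frac23$, the resolvents converge without it. Indeed \eqref{P1} and \eqref{P2} give $\|Q-Q'\|_{\CH^\beta\to\CH^{\beta-2}}\lesssim\|\EA-\EA'\|$ with $\beta$ as above. By Corollary \ref{Dense} and a Neumann series, $-\Delta+Q'+k$ is invertible for $\EA'$ close to $\EA$, and its inverse differs from $G$ by $O(\|\EA-\EA'\|)$ in $\mathcal L(\CH^{\beta-2},\CH^\beta)$.
\end{remark}

\end{document}
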